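\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Branching coefficients at admissible level]{Branching coefficients at admissible level:\\ tilting decompositions and mock modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Kac and Wakimoto decomposed the tensor product of an admissible and an integrable representation of an affine Kac--Moody algebra. When both levels are fractional, complete reducibility can fail, and their theorem does not apply. We prove a general branching theorem: at rational level above the critical level, every module for a simple vertex operator algebra is projective and injective over the subalgebra generated by a semisimple Lie algebra of currents. In this range of levels, the tensor product of two non-integrable ordinary admissible representations of simply-laced type is therefore a direct sum of tilting modules. The same holds in the other types apart from one denominator, and for the restriction of a nondegenerate admissible representation to any proper semisimple subalgebra. The branching coefficients are then determined by the characters. For $A_1^{(1)}$ we evaluate them in terms of string functions and Appell functions, and we show that they are mixed mock modular.
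\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A representation of an affine Kac--Moody algebra may be restricted either to the Heisenberg subalgebra or to a smaller affine algebra. The multiplicities are recorded by string functions in the first case and by branching functions in the second. Following Kac, Peterson, and Wakimoto \cite{KP,KW88a,KW88b,KW90}, one asks for explicit formulas for these series and for their behaviour under the modular group.

\smallskip
For integrable representations both kinds of series are modular. At positive fractional levels, Borozenets and Mortenson \cite{BM1,BM2} found Ramanujan's mock theta functions in the string functions of $A_1^{(1)}$. Konenkov and Mortenson \cite{KM1,KM2} extended this to odd spin and to an Euler identity of Schilling and Warnaar \cite{SW}. The paper \cite{KM1} poses the problem for both string functions and branching coefficients, and treats the former. We take up the latter.

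\smallskip
Here there is a difficulty which comes before any question of modularity. A Heisenberg algebra of nonzero level acts semisimply, so a string function is a Fourier coefficient of a character. A nonabelian affine subalgebra need not act semisimply, and a character does not say which indecomposable modules occur. Ahn, Chung, and Tye \cite{ACT} and Hwang and Rhedin \cite{HR} attached alternating sums to fractional-level cosets by cohomological methods. To our knowledge, however, the decomposition of the tensor product of two fractional-level representations was not known in general, even for $A_1^{(1)}$. In this paper we find it, as a consequence of a theorem about arbitrary simple vertex operator algebras.

\subsection{On Weyl modules and tilting modules}
Let $\g=\bigoplus\g_i$ be a complex semisimple Lie algebra, let $\gh$ be its affinization, and put $\gh_-:=t^{-1}\g[t^{-1}]$. We say that a level $k=(k_i)$ is \emph{above critical} if every $\kappa_i:=k_i+h_i^\vee$ is a positive rational number. For such a level we put
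\begin{equation*}
\|\xi\|^2:=\sum_i\frac{|\xi_i|^2}{\kappa_i},\qquad h_\lambda:=\frac{\|\lambda+\rho\|^2-\|\rho\|^2}{2},
\end{equation*}
where long roots have $|\alpha|^2=2$. Let $\KL_k$ be the category of smooth $\gh$-modules of level $k$ which are direct sums of finite-dimensional generalized eigenspaces of the Sugawara operator $L_0$, with eigenvalues bounded below. We call the eigenvalues \emph{degrees}. Each lies in $h_\lambda+\Z_{\ge0}$ for some dominant integral weight $\lambda$. We write $X'$ for the contragredient of $X$.

Let $E_\lambda$ be the finite-dimensional irreducible $\g$-module of highest weight $\lambda$, with dual $E_{\lambda^*}$. The Weyl module $\Delta(\lambda)$ is induced from $E_\lambda$, its irreducible quotient is $L(\lambda)$, and $\nabla(\lambda):=\Delta(\lambda^*)'$. The modules $V^k(\g):=\Delta(0)$ and $L_k(\g):=L(0)$ are the universal and the simple affine vertex operator algebras.

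We call $X\in\KL_k$ \emph{free} if it is free over the enveloping algebra $\mathcal U(\gh_-)$, or equivalently if it has an ascending filtration by Weyl modules. We call $X$ \emph{tilting} if $X$ and $X'$ are both free. By the theory of Soergel \cite[Section 5]{So}, there is a unique indecomposable tilting module $T(\lambda)$ with lowest-degree part $E_\lambda$, and every tilting module is a direct sum of these. The Weyl multiplicities $(T(\lambda):\Delta(\mu))$ are given by Kazhdan--Lusztig polynomials \cite{So,KT}.

\subsection{On admissible representations and the theorem of Kac and Wakimoto}
Let $\g$ be simple, with Coxeter number $h$ and lacing number $r^\vee\in\{1,2,3\}$. A level $k=p'/p-h^\vee$, with $p,p'$ coprime and positive, is \emph{admissible} if $p'\ge h^\vee$ when $\gcd(p,r^\vee)=1$, and $p'\ge h$ otherwise. An \emph{ordinary admissible module} is an irreducible $L_k(\g)$-module in $\KL_k$, see \cite{KW88b,Ar16}. The level is \emph{nondegenerate} if the associated variety of $L_k(\g)$ is the whole nilpotent cone. By Arakawa \cite{Ar15} this is so whenever $p\ge r^\vee h$.

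\begin{theorem}\cite{KW90}\label{theorem:KW}
The tensor product of a principal admissible module and an integrable highest weight module is a direct sum of admissible modules, and its branching functions are modular.
\end{theorem}

Integrability cannot be dropped. Take two vacuum modules for $A_1^{(1)}$ of level $1/2$. The diagonal level is $1$, so $e_{-1}^2(\vac\otimes\vac)$ is a singular vector, and it is nonzero. Hence $\vac\otimes\vac$ generates a module which is reducible and indecomposable.

\subsection{On string functions and Appell functions}
Let $q:=e^{2\pi i\tau}$, $y:=\operatorname{Im}\tau>0$, and $\zeta:=z^{-1/2}$. Let $\eta$ be the Dedekind eta-function. As in \cite{HM}, we put
\begin{equation*}
j(x;q):=\sum_{r\in\Z}(-1)^rq^{\binom r2}x^r,\qquad
m(x,z;q):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\end{equation*}
The ordinary admissible $A_1^{(1)}$-modules of level $N=p'/p-2$ have spin $0\le\ell\le p'-2$. With $R:=q^{1/8}\zeta\,j(z;q)$, their characters and string functions are given by \cite{KW88b,SW}
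\begin{equation}\label{equation:character}
\chi_\ell^N=\frac1R\sum_{a\equiv\ell+1\ (2p')}q^{\frac{a^2}{4(N+2)}}(\zeta^a-\zeta^{-a})
=\sum_{a\equiv\ell\ (2)}C^N_{a,\ell}(q)\,q^{\frac{a^2}{4N}}\zeta^a,
\end{equation}
where the second expansion holds for $|q|<|z|<|q|^{-1}$.

\section{Results: On branching rules above the critical level}

A \emph{current algebra} in a vertex operator algebra $V$ is a homomorphism $V^k(\g)\to V$ which sends $\g$ to primary vectors of weight one. We write $U$ for its image and $\KL(U)$ for the category of $U$-modules in $\KL_k$.

All $V$-modules $M$ are assumed to be direct sums of finite-dimensional generalized eigenspaces of their conformal operator $L_0^M$, with the real parts of the eigenvalues bounded below. The operator $L_0^M-L_0$ commutes with $\gh$. Its generalized eigenspaces give a decomposition
\begin{equation*}
M=\bigoplus_cM^c,\qquad M^c\in\KL(U).
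\end{equation*}
We call $M$ tilting if every $M^c$ is. Our main result reads

\begin{theorem}\label{theorem:main}
Let $V$ be a simple vertex operator algebra with a current algebra whose level is above critical, and let $M$ be a $V$-module. Then every $M^c$ is projective and injective in $\KL(U)$. In particular, if $V^k(\g)\to V$ is injective, then $M$ is tilting.
\end{theorem}

We apply this to two classical branching problems.

\begin{theorem}\label{theorem:tensor}
Let $\g$ be simple, and let $M_1,M_2$ be ordinary admissible modules of levels $k_1,k_2$. Suppose that $r^\vee k_1,r^\vee k_2\notin\Z$ and $k_1+k_2>-h^\vee$. Then $M_1\otimes M_2$ is tilting for the diagonal action of $\gh$.
\end{theorem}

For simply-laced $\g$, Theorems \ref{theorem:KW} and \ref{theorem:tensor} together cover all pairs of ordinary admissible modules whose total level is above critical.

\begin{theorem}\label{theorem:subalgebra}
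Let $\g$ be simple, and let $M$ be an ordinary admissible module of nondegenerate level $k$. Let $0\ne\fa\subsetneq\g$ be a semisimple subalgebra whose induced level is above critical, as is automatic for $k>0$. Then $M$ is tilting for $\widehat\fa$.
\end{theorem}

Suppose that $M$ is tilting, and let $T(\lambda)$ occur $n(\lambda,c)$ times in $M^c$. Let $c_0$ be the central charge of $V$ minus that of $U$. The \emph{branching function} is
\begin{equation*}
B_\lambda(q):=q^{-c_0/24}\sum_cn(\lambda,c)\,q^c.
\end{equation*}
We also define $b_\mu(q)$ by the expansion $\chi_M=\sum_\mu b_\mu\,\chi_{\Delta(\mu)}$ of normalized characters. Up to a power of $q$, it is a Fourier coefficient of the product of $\chi_M$ with the Weyl--Kac denominator. Taking characters gives

\begin{corollary}\label{corollary:triangular}
In Theorems \ref{theorem:tensor} and \ref{theorem:subalgebra} we have
\begin{equation*}
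b_\mu=B_\mu+\sum_{h_\lambda<h_\mu}(T(\lambda):\Delta(\mu))\,B_\lambda.
\end{equation*}
Hence each $B_\lambda$ is a finite integral linear combination of the $b_\mu$, and the character determines the restricted module up to isomorphism.
\end{corollary}

\section{Results: On the branching functions for $A_1^{(1)}$}\label{section:resultsA1}

For $i=1,2$, let $M_i$ be the ordinary admissible module of level $N_i=p_i'/p_i-2$ and spin $\ell_i$, where $p_i\ge2$. Put $\kappa_i:=N_i+2$, and suppose that
\begin{equation*}
\kappa:=N_1+N_2+2=p'/p>0,\qquad\gcd(p,p')=1.
\end{equation*}
We label modules of the diagonal level by the dimension $n$ of their lowest-degree part. Only $n\equiv\ell_1+\ell_2+1\pmod2$ can occur, and we assume this congruence throughout.

The tilting modules are known from \cite{Ma} and \cite[Section 4]{MY}. If $p'\mid n$, then $T_n=\Delta_n$ is irreducible. Otherwise there is an exact sequence
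\begin{equation}\label{equation:tiltingA1}
0\to\Delta_n\to T_n\to\Delta_{n^+}\to0,
\end{equation}
where $n^+$ is the least integer greater than $n$ with $n^+\equiv-n\pmod{2p'}$, and $L_0$ is not diagonalizable on $T_n$.

\begin{theorem}\label{theorem:A1}
The module $M_1\otimes M_2$ is a direct sum of modules $T_n$. If $p'\mid n$, then $B_n=b_n$. Otherwise
\begin{equation*}
B_n=b_{n_0}-b_{n_1}+b_{n_2}-\cdots,
\end{equation*}
where $n=n_0>n_1>\cdots$ are the positive integers up to $n$ congruent to $\pm n$ modulo $2p'$. Here
\begin{equation}\label{equation:bString}
b_n=\sum_{\sigma=\pm1}\sigma\sum_{a\equiv\sigma(\ell_1+1)\ (2p_1')}
q^{\frac{(\kappa a-\kappa_1n)^2}{4\kappa\kappa_1N_2}}\,C^{N_2}_{n-a,\ell_2}(q).
\end{equation}
\end{theorem}

To evaluate the infinite sum \eqref{equation:bString}, put $P:=\operatorname{lcm}(p_1,p_2)$, $K:=2\kappa P\in2\Z$, and $\varphi(\zeta):=R\,\chi^{N_1}_{\ell_1}\chi^{N_2}_{\ell_2}$. For $j\in\Z$ put
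\begin{equation*}
\Phi^{(i)}_j:=\sum_{a\equiv\ell_i+1\ (2p_i')}\Big(q^{\frac{(a-\kappa_ij)^2}{4\kappa_i}}-q^{\frac{(a+\kappa_ij)^2}{4\kappa_i}}\Big),\qquad
G_j:=(-1)^j\,\frac{\Phi^{(1)}_j\Phi^{(2)}_j}{\eta^3}.
\end{equation*}
The $G_j$ are weakly holomorphic modular forms of weight $-1/2$. They are even and $2P$-periodic in $j$, and $G_0=0$. We obtain an identity of the type of the mock theta conjectures for every such pair of levels.

\begin{theorem}\label{theorem:Appell}
We have
\begin{align*}
b_n&=\frac{q^{-n^2/4\kappa}}{K\,j(-q^{P(n+\kappa P)};q^{KP})}\sum_{\xi^K=1}\xi^{-n}\varphi(\xi)\\
&\qquad+\sum_{j=1}^{2P-1}G_j\,q^{-\frac{(n+\kappa j)^2}{4\kappa}}\,
m\big({-}q^{P(\kappa P-n-\kappa j)},-q^{P(n+\kappa P)};q^{KP}\big).
\end{align*}
\end{theorem}

\begin{theorem}\label{theorem:mock}
The function
\begin{equation*}
\widehat b_n:=b_n+\frac12\sum_{j\in\Z}\Big(\operatorname{sgn}(j)-\operatorname{erf}\big(\sqrt{\pi y/\kappa}\,(\kappa j-n)\big)\Big)G_j\,q^{-\frac{(\kappa j-n)^2}{4\kappa}}
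\end{equation*}
is invariant under a congruence subgroup, and
\begin{equation}\label{equation:shadow}
\frac{\partial\widehat b_n}{\partial\overline\tau}=\frac{-i}{4\sqrt{\kappa y}}\sum_{j\in\Z}(\kappa j-n)\,G_j\,\overline{q^{(\kappa j-n)^2/4\kappa}}.
\end{equation}
This is nonzero whenever $2n/\kappa\notin\Z$. In particular, every $B_n$ is a mixed mock modular form of weight zero.
\end{theorem}

For the example of the introduction we meet Ramanujan's third-order function $\omega_3(q):=\sum_{n\ge0}q^{2n(n+1)}/(q;q^2)_{n+1}^2$.

\begin{corollary}\label{corollary:omega}
For $N_1=N_2=1/2$ and $\ell_1=\ell_2=0$, the difference
\begin{equation*}
q^{1/120}B_1(q)-\frac{j(q;q^5)^2}{2(q;q)_\infty^3}\,q\,\omega_3(-q)
\end{equation*}
is a finite sum of quotients of theta functions.
\end{corollary}

\section{Concluding remarks and an overview of the paper}

Theorem \ref{theorem:main} is an analogue of the fact that a field is flat and injective over each of its subrings. It is in the spirit of the Nichols--Zoeller theorem \cite{NZ} and of the exactness of simple algebras in finite tensor categories \cite{CST}. The proof follows the case of a field. By a braided form of Cramer's rule, a map between projective modules splits after multiplication by a nonzero ``minor,'' and the simplicity of $V$ lets us divide by that minor. We take the idea of comparing $n!$ braids with an exponential bound from Etingof and Penneys \cite{EP}.

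\smallskip
We use three recent results, all stated in Section \ref{section:prelim}: Huang's construction of tensor categories \cite{Hu}, the rigidity criterion of \cite{EP}, and, for Theorem \ref{theorem:tensor} and its consequences, a theorem of Li and Milas \cite{LM}. Our results have limits. We treat only ordinary admissible modules. When a level in Theorem \ref{theorem:tensor} has denominator $r^\vee>1$, Theorem \ref{theorem:main} still applies, but we do not identify $U$. We prove mock modularity only for $A_1^{(1)}$.

\smallskip
In Section \ref{section:large} we prove Theorem \ref{theorem:main} for large levels, and in Section \ref{section:translation} we remove this restriction. In Section \ref{section:admissible} we prove Theorems \ref{theorem:tensor} and \ref{theorem:subalgebra}. In Section \ref{section:proofsA1} we prove the results for $A_1^{(1)}$.

\section{Technical preliminaries}\label{section:prelim}

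From now on the level is above critical. We write $H_i(X):=H_i(\gh_-,X)$. The following facts are standard.

\begin{proposition}\label{proposition:standard}
Let $X\in\KL_k$.
\begin{enumerate}
\item[(a)] $X$ is a quotient of a free module in $\KL_k$, each of whose degrees exceeds some degree of $X$ by a nonnegative integer.
\item[(b)] The $E_\nu$-isotypic part of $H_i(X)$ lies in degree $h_\nu$.
\item[(c)] $X$ is free if and only if $H_1(X)=0$, and finitely generated if and only if $H_0(X)$ is finite-dimensional. Moreover $\Hom(X,\nabla(\nu))=\Hom_\g(H_0(X),E_\nu)$.
\item[(d)] $L(\lambda)$ has a finitely generated projective cover $Q(\lambda)$, and $\dim\Hom(Q(\lambda),X)=[X:L(\lambda)]$. We have $Q(0)=V^k(\g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), induce $X$ from $\g[t]$ and take the summand on which the Sugawara grading agrees with the induced grading. For $i=0$, part (b) follows from the Sugawara formula, and (a) gives the general case by dimension shifting. Part (c) is the graded Nakayama lemma together with Frobenius reciprocity. For (d) see \cite{RW}. The last claim holds because $h_\lambda>0$ for $\lambda\ne0$, so that $\Hom(V^k(\g),X)$ is the degree-zero part of $X$.
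\end{proof}

Let $U=V^k(\g)/I\neq0$. We write $\overline X$ for the largest quotient of $X$ in $\KL(U)$. The modules $\overline Q(\lambda)$ are projective in $\KL(U)$, and $\overline Q(0)=U$. Every finitely generated module in $\KL(U)$ is a quotient of a finite sum of them. We do not assume that $U$ is noetherian, so we need the following form of Baer's criterion.

\begin{lemma}\label{lemma:Baer}
Let $Z\in\KL(U)$. Suppose that, for all $\lambda$, every homomorphism from a finitely generated submodule of $\overline Q(\lambda)$ to $Z$ extends to $\overline Q(\lambda)$. Then $Z$ is injective in $\KL(U)$.
\end{lemma}

\begin{proof}
Any submodule $S\subset\overline Q(\lambda)$ is an increasing union of finitely generated submodules $S_i$. Given $g:S\to Z$, the extensions of $g|_{S_i}$ form a decreasing chain of nonempty affine subspaces of the finite-dimensional space $\Hom(\overline Q(\lambda),Z)$. Hence $g$ extends.

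Now let $X\subsetneq Y$ in $\KL(U)$, and let $g:X\to Z$. Choose $\pi:\overline Q(\lambda)\to Y$ with image not contained in $X$. Extending $g\pi$ from $\pi^{-1}(X)$ to $\overline Q(\lambda)$ extends $g$ to $X+\operatorname{im}\pi$. Zorn's lemma finishes the proof.
\end{proof}

An \emph{intertwining map} from $A,B$ to $C$ is a trilinear form on $A\otimes B\otimes C'$ which is invariant under $\g\otimes\C[t,t^{-1},(t-1)^{-1}]$, acting through its expansions at $1$, $0$, and $\infty$. This is the usual notion of a $P(1)$-intertwining map, see \cite[Theorem 9.3.3]{FB}. We regard it as a map $\mathcal I$ from $A\otimes B$ to the graded completion of $C$. The homogeneous components of its values span a submodule of $C$, which we call its \emph{image}.

If $C\in\KL(U)$, then $\mathcal I$ factors through $\overline A\otimes\overline B$. Indeed, the insertions of a field of $V^k(\g)$ at $1$, $0$, and $\infty$ are expansions of a single rational function, and for a field in $I$ the last expansion vanishes.

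Let $\mathcal C$ be the category of finitely generated modules in $\KL(U)$. These are exactly the $C_1$-cofinite grading-restricted generalized $U$-modules. Huang's theorem, which holds for any vertex operator algebra, therefore gives

\begin{theorem}\cite{Hu}\label{theorem:Huang}
The category $\mathcal C$ is braided monoidal with unit $U$. For $A,B,C\in\mathcal C$, the space $\Hom(A\boxtimes B,C)$ is naturally the space of intertwining maps from $A,B$ to $C$. The unit isomorphism $U\boxtimes B\to B$ corresponds to the vertex operator $Y_B(\,\cdot\,,1)$.
\end{theorem}

By the universal property, $A\boxtimes B$ is the image of the canonical intertwining map. Hence $\boxtimes$ preserves surjections. We call an object \emph{rigid} if it has a dual $X^\vee$ in the monoidal sense.

\begin{theorem}\cite[Theorem 1.1]{EP}\label{theorem:EP}
Consider an additive, idempotent complete, $\C$-linear braided category with finite-dimensional morphism spaces, whose unit has only scalar endomorphisms. Let $X$ be indecomposable. If the unit is a direct summand of some $Y\boxtimes X$, and $\dim\End(X^{\boxtimes n})<n!$ for some $n$, then $X$ is rigid.
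\end{theorem}

\begin{theorem}\cite[Theorem 1.1]{LM}\label{theorem:LM}
Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be simple, and let $k$ be admissible with $r^\vee k\notin\Z$. Then the map $\mathcal U(t^{-1}\mathfrak n_+[t^{-1}])\to L_k(\g)$, $u\mapsto u\vac$, is injective.
\end{theorem}

We end with two lemmas on intertwining maps. The first is an equivariant form of an inequality of Nahm and Miyamoto \cite{Na,Mi}. The second is a variant of a theorem of McRae \cite{Mc}.

\begin{lemma}\label{lemma:growth}
Let $A,B\in\mathcal C$, and let $C\in\KL(U)$ be the image of an intertwining map from $A,B$. Then $H_0(C)$ is isomorphic to a quotient of the $\g$-module $H_0(A)\otimes H_0(B)$, so that $C\in\mathcal C$. Moreover,
\begin{equation*}
\dim\Hom(A^{\boxtimes n},B^{\boxtimes n})\le e^{O(n)}.
\end{equation*}
\end{lemma}

\begin{proof}
The graded dual of $H_0(C)$ consists of the vectors $c\in C'$ killed by the positive modes. Such a vector is determined by the bilinear form $\langle c,\mathcal I(a\otimes b)\rangle$. This form is invariant under $x\otimes(t-1)^{-n}$ and $x\otimes t^{-n}$ for $x\in\g$ and $n\ge1$. These relations express its values on $x_{-n}a\otimes b$ and $a\otimes x_{-n}b$ through values of smaller total degree. Hence the form is determined by its restriction to $A_0\otimes B_0$, where $A_0$ and $B_0$ are graded $\g$-stable complements to $\gh_-A$ and $\gh_-B$. This proves the first claim.

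It follows that $H_0(A^{\boxtimes n})$ has dimension $e^{O(n)}$ and highest weights of size $O(n)$. By Proposition \ref{proposition:standard}(b), $A^{\boxtimes n}$ is generated over $\mathcal U(\gh_-)$ by $e^{O(n)}$ vectors of degree $O(n^2)$. The same holds for $B^{\boxtimes n}$. The part of $\mathcal U(\gh_-)$ of degree at most $d$ has dimension $e^{O(\sqrt d)}$. So the part of $B^{\boxtimes n}$ of degree $O(n^2)$ has dimension $e^{O(n)}$, and the bound follows.
\end{proof}

\begin{lemma}\label{lemma:existence}
Let $E_\nu\subset E_\lambda\otimes E_\mu$. Suppose that no constituent $E_\sigma$ of $E_\lambda\otimes E_\mu$ has $h_\sigma-h_\nu\in\Z_{>0}$. Then there is a surjection $\overline\Delta(\lambda)\boxtimes\overline\Delta(\mu)\to\overline\Delta(\nu)$.
\end{lemma}

\begin{proof}
Let $\g[t]$ act on $E:=E_\lambda\otimes E_\mu$ by evaluation at $1$ and $0$. On a module $X$ placed at $\infty$, it acts as $\g\oplus\gh_-$. Put $D_i(X):=H_i(t\g[t],E\otimes X)^\g$. By Frobenius reciprocity, the space of invariant forms on $\Delta(\lambda)\otimes\Delta(\mu)\otimes X$ is dual to $D_0(X)$.

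If $X$ is free, then so is $E\otimes X$. In that case $D_i(X)=0$ for $i>0$, and $D_0(X)\cong(E\otimes H_0(X))^\g$. By Proposition \ref{proposition:standard}(a),(b) and the hypothesis, all $D_i(X)$ therefore vanish for any $X$ with degrees in $h_\nu+\Z_{>0}$. This applies to the kernel and the cokernel of the canonical map $\Delta(\nu^*)\to\Delta(\nu)'$. Hence
\begin{equation*}
D_0(\Delta(\nu)')\cong D_0(\Delta(\nu^*))=(E\otimes E_\nu^*)^\g\ne0.
\end{equation*}
We obtain an intertwining map from $\Delta(\lambda),\Delta(\mu)$ to $\Delta(\nu)$ whose image contains the lowest-degree part, and so is all of $\Delta(\nu)$. Now compose it with $\Delta(\nu)\to\overline\Delta(\nu)$.
\end{proof}

\section{On simple vertex operator algebras: Large levels}\label{section:large}

We call $k$ \emph{large} if $h_\sigma<1$ for every fundamental weight $\omega$ and every constituent $E_\sigma$ of $E_\omega^*\otimes E_\omega$. In this section we prove Theorem \ref{theorem:main} for large $k$. We state three propositions, deduce the theorem from them, and then prove them. For $V^k(\mathfrak{sl}_2)$ at admissible levels, the first is due to McRae and Yang \cite{MY}.

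\begin{proposition}\label{proposition:rigid}
If $k$ is large, then every $\overline Q(\lambda)$ is rigid.
\end{proposition}

\begin{proposition}\label{proposition:Cramer}
Let $f:A\to B$ be a nonzero map between rigid objects of $\mathcal C$. Then there are a rigid object $T$, a nonzero map $\iota:U\to T$, and a map $s:B\to T\boxtimes A$ such that
\begin{equation}\label{equation:Cramer}
(1_T\boxtimes f)\circ s\circ f=\iota\boxtimes f.
\end{equation}
\end{proposition}

\begin{proposition}\label{proposition:division}
Let $V$ and $M$ be as in Theorem \ref{theorem:main}, and let $Z_0\subset M^c$ be a finitely generated submodule. Let $T$ be rigid, and let $\iota:U\to T$ be nonzero. Then there is a homomorphism $\mu:T\boxtimes Z_0\to M^c$ such that $\mu\circ(\iota\boxtimes1)$ is the inclusion of $Z_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:main} for large $k$]
We check the hypothesis of Lemma \ref{lemma:Baer} for $Z=M^c$. A nonzero finitely generated submodule of $B:=\overline Q(\lambda)$ is the image of a map $f:A\to B$, where $A$ is a finite sum of modules $\overline Q(\nu)$. A homomorphism from this submodule to $Z$ is a map $g:A\to Z$ which vanishes on $\ker f$. We must factor $g$ through $f$.

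Put $Z_0:=g(A)$. By Proposition \ref{proposition:rigid}, $A$ and $B$ are rigid. Take $T,\iota,s$ from Proposition \ref{proposition:Cramer}, and take $\mu$ from Proposition \ref{proposition:division}. Consider
\begin{equation*}
e:=s\circ f-\iota\boxtimes1_A:A\to T\boxtimes A.
\end{equation*}
By \eqref{equation:Cramer} we have $(1\boxtimes f)e=0$. Under duality, $e$ corresponds to a map $\widetilde e:T^\vee\boxtimes A\to A$ with $f\widetilde e=0$. Hence $g\widetilde e=0$, that is, $(1\boxtimes g)e=0$. It follows that
\begin{equation*}
\mu\circ(1\boxtimes g)\circ s\circ f=\mu\circ(\iota\boxtimes g)=g.
\end{equation*}
Thus $M^c$ is injective.

The currents are primary, so $(M^c)'=(M')^c$, where $M'$ is the contragredient $V$-module. This module is injective too, so $M^c$ is projective. If $U=V^k(\g)$, then Proposition \ref{proposition:standard}(a) shows that $M^c$ and $(M^c)'$ are summands of free modules. They are free by Proposition \ref{proposition:standard}(c).
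\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:rigid}]
We first note that a rigid object $X$ is projective. Since $U$ is projective, the functor $\Hom(X,-)\cong\Hom(U,X^\vee\boxtimes-)$ preserves surjections in $\mathcal C$. Hence a surjection onto $X$ from a finite sum of modules $\overline Q(\nu)$ splits.

Let $\omega$ be a fundamental weight. Since $k$ is large, Lemma \ref{lemma:existence} gives a surjection $\overline\Delta(\omega^*)\boxtimes\overline\Delta(\omega)\to U$, and this splits. The highest weight module $\overline\Delta(\omega)$ is indecomposable, so it is rigid by Theorem \ref{theorem:EP} and Lemma \ref{lemma:growth}.

We now use induction on the sum of the Dynkin labels of $\lambda$, starting from $\overline Q(0)=U$. Write $\lambda=\omega+\nu$ with $\nu$ dominant. We may assume that $L(\lambda)\in\KL(U)$, since otherwise $\overline Q(\lambda)=0$. Every constituent $E_\sigma$ of $E_\omega\otimes E_\nu$ has $h_\sigma\le h_\lambda$. By Lemma \ref{lemma:existence}, the rigid object $\overline\Delta(\omega)\boxtimes\overline Q(\nu)$ surjects onto $L(\lambda)$. It is projective, so it has $\overline Q(\lambda)$ as a direct summand. A direct summand of a rigid object is rigid.
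\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:Cramer}]
We suppress associators. For $1\le i\le n$, choose a braid $d_{n,i}$ on $n$ strands which carries the last strand to position $i$. Define sets of braids by
\begin{equation*}
\mathcal S_1:=\{1\},\qquad\mathcal S_n:=\{d_{n,i}\,\sigma:1\le i\le n,\ \sigma\in\mathcal S_{n-1}\}.
\end{equation*}
Then $|\mathcal S_n|=n!$. By Lemma \ref{lemma:growth}, the maps $\sigma\circ f^{\boxtimes n}$ with $\sigma\in\mathcal S_n$ are linearly dependent for some $n$. Take the least such $n$, so that $n\ge2$. A dependence relation reads
\begin{equation*}
\sum_{i=1}^nd_{n,i}\circ(x_i\boxtimes f)=0,
\end{equation*}
where each $x_i$ is a linear combination of the maps $\sigma\circ f^{\boxtimes(n-1)}$ with $\sigma\in\mathcal S_{n-1}$. By minimality, some $x:=x_{i_0}$ is nonzero. After composing with $d_{n,i_0}^{-1}$, we see that $x\boxtimes f$ is a linear combination of maps $\beta\circ f^{\boxtimes n}$, where the permutation of each braid $\beta$ moves the last position.

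In such a braid, the strand which starts in the last position differs from the strand which ends there. Each carries one copy of $f$. By naturality we may leave the first copy at the start of its strand and slide the second copy to the end of its strand. Summing over $\beta$, we get
\begin{equation*}
x\boxtimes f=(1\boxtimes f)\circ w\circ(1\boxtimes f)
\end{equation*}
for some $w:A^{\boxtimes(n-1)}\boxtimes B\to B^{\boxtimes(n-1)}\boxtimes A$. Put $T:=(A^{\boxtimes(n-1)})^\vee\boxtimes B^{\boxtimes(n-1)}$. Under duality $x$ and $w$ become maps $\iota\ne0$ and $s$, and the last identity becomes \eqref{equation:Cramer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:division}]
The dual map $\iota^\vee:T^\vee\to U$ has a nonzero image $J$. The vectors $v_{(n)}a$ with $v\in V$ and $a\in J$ span a nonzero $V$-submodule of $V$ \cite[Proposition 4.5.6]{LL}. Since $V$ is simple, they span $V$. The span of the vectors $a_{(n)}v$ is stable under translation, so by skew-symmetry it also equals $V$. Write $\vac$ as a finite sum of vectors $a_{(n)}v$. Let $X\in\mathcal C$ be the $U$-submodule of $V$ generated by the vectors $v$ which occur.

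The image of $\iota^\vee\boxtimes1:T^\vee\boxtimes X\to X$ contains $\vac$, and hence $U$. Since $U$ is projective, the inclusion $U\to X$ lifts to a map $U\to T^\vee\boxtimes X$. Under duality this lift becomes a map $\phi:T\to X\subset V$ such that $\phi\circ\iota$ is the inclusion of $U$.

By the Jacobi identity for $V$, the form
\begin{equation*}
\big\langle u,Y_M(\phi(a),1)\,b\big\rangle,\qquad a\in T,\quad b\in Z_0,\quad u\in(M^c)',
\end{equation*}
is an intertwining map from $T,Z_0$ to $M^c$. Its image lies in $\mathcal C$ by Lemma \ref{lemma:growth}, so it induces a map $\mu:T\boxtimes Z_0\to M^c$. Its pullback along $\iota$ is the action of $U$ on $Z_0$. The result follows from the last sentence of Theorem \ref{theorem:Huang}.
\end{proof}

\section{On simple vertex operator algebras: All levels above critical}\label{section:translation}

We raise the level by a variant of the translation functors of \cite{DGK,KT}. Fix a positive integer $m$ such that every $m\kappa_i$ is an integer. Let $\mathbb L$ be the direct sum of the irreducible integrable highest weight modules of level $m\kappa$, each taken once. Put
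\begin{equation*}
\widetilde k:=k+m\kappa,\qquad\widetilde\nu:=(m+1)(\nu+\rho)-\rho.
\end{equation*}
The shifted level of $\widetilde k$ is $(m+1)\kappa$, so $\widetilde k$ is large for all sufficiently large $m$. The norm $\|\cdot\|$ continues to refer to $k$.

Let $d$ be the grading of $\mathbb L$ in which the summand of highest weight $\Lambda$ starts in degree $\|\Lambda\|^2/2m$. By \cite[Proposition 11.4]{Kac}, a weight $\gamma$ occurs only in degrees $d\ge\|\gamma\|^2/2m$, with equality exactly for extremal vectors. The highest weights of level $m\kappa$ form a fundamental domain for the affine Weyl group. Hence every integral weight $\gamma$ occurs in degree $\|\gamma\|^2/2m$ with multiplicity one.

For $X\in\KL_k$, let $\widetilde L_0$ be the Sugawara operator of $X\otimes\mathbb L$, and define the \emph{total degree} by $\delta:=(L_0+\frac12\|\rho\|^2)\otimes1+1\otimes d$. The operator
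\begin{equation*}
\delta-\widetilde L_0-\frac{\|\rho\|^2}{2(m+1)}
\end{equation*}
commutes with $\gh$. Let $FX$ be its generalized kernel. Then $F:\KL_k\to\KL_{\widetilde k}$ is exact, and it commutes with contragredients because $\mathbb L'\cong\mathbb L$.

\begin{proposition}\label{proposition:homology}
The $\g$-module $H_i(FX)$ is obtained from $H_i(X)$ by replacing each constituent $E_\nu$ with $E_{\widetilde\nu}$. In particular, $X$ is tilting if and only if $FX$ is.
\end{proposition}

\begin{proposition}\label{proposition:full}
The functor $F$ is faithful. For $Z\in\KL(U)$, it maps $\Hom(\overline Q(\lambda),Z)$ onto $\Hom(F\overline Q(\lambda),FZ)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Choose $m$ so that $\widetilde k$ is large. The vertex operator algebra $V\otimes L_{m\kappa}(\g)$ is simple. Its diagonal currents generate a subalgebra $\widetilde U$ of $U\otimes L_{m\kappa}(\g)$, so $F$ maps $\KL(U)$ to $\KL(\widetilde U)$. Let $Z=M^c$. Then $FZ$ is a direct summand of a finite sum of modules $(M\otimes\mathbb L)^{c'}$. By Section \ref{section:large} it is injective in $\KL(\widetilde U)$.

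Let $S\subset\overline Q(\lambda)$ and $g:S\to Z$. Then $Fg$ extends to $F\overline Q(\lambda)$. By Proposition \ref{proposition:full} the extension has the form $Fg_1$, and $g_1$ extends $g$. Hence $Z$ is injective by Lemma \ref{lemma:Baer}. The remaining claims follow by duality, exactly as for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:homology}]
By Proposition \ref{proposition:standard}(b), the $E_\sigma$-isotypic part of $H_i(FX)$ is the $E_\sigma$-isotypic part of $H_i(X\otimes\mathbb L)$ in total degree $\|\sigma+\rho\|^2/(2m+2)$. Filter $\mathbb L$ by $d$. This gives a spectral sequence of $\g$-modules, finite in each total degree, with first page $H_*(X)\otimes\mathbb L$.

Suppose that $E_\nu\subset H_*(X)$ and $E_\sigma\subset E_\nu\otimes\mathbb L_d$. Then $\gamma:=\sigma-\nu$ is a weight of $\mathbb L_d$. With $\xi:=\nu+\rho$, the total degree exceeds the required one by at least
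\begin{equation*}
\frac{\|\xi\|^2}2+\frac{\|\gamma\|^2}{2m}-\frac{\|\xi+\gamma\|^2}{2(m+1)}=\frac{\|m\xi-\gamma\|^2}{2m(m+1)}.
\end{equation*}
So there is a contribution only if $\gamma=m\xi$ and $d=\|\gamma\|^2/2m$, and then $\sigma=\widetilde\nu$. In this case $\gamma$ is a highest weight of $\mathbb L_d$ with weight multiplicity one, so $E_\sigma$ occurs exactly once. Since $\sigma$ determines $d$, no differential acts on these contributions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:full}]
By Proposition \ref{proposition:homology}, the exact functor $F$ kills no nonzero module, so it is faithful. The same proposition gives $F\Delta(\nu)=\Delta(\widetilde\nu)$, and hence $F\nabla(\nu)=\nabla(\widetilde\nu)$ and $FL(\nu)=L(\widetilde\nu)$. Taking Euler characteristics, we see that $F$ acts on characters by replacing each $\operatorname{ch}\Delta(\nu)$ with $\operatorname{ch}\Delta(\widetilde\nu)$. Therefore $[FZ:L(\widetilde\lambda)]=[Z:L(\lambda)]$.

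Let $B:=\overline Q(\lambda)\ne0$. The module $FB$ is finitely generated, and its irreducible quotients have the form $L(\widetilde\nu)$. The injection $\Hom(B,\nabla(\nu))\to\Hom(FB,\nabla(\widetilde\nu))$ is bijective, because the dimensions agree by Proposition \ref{proposition:standard}(c). Since $F$ is exact and faithful, it restricts to a bijection $\Hom(B,L(\nu))\to\Hom(FB,L(\widetilde\nu))$. Hence $FB$ has a unique maximal submodule, with quotient $L(\widetilde\lambda)$, and so $FB$ is a quotient of $Q(\widetilde\lambda)$. We conclude that
\begin{equation*}
\dim\Hom(FB,FZ)\le[FZ:L(\widetilde\lambda)]=[Z:L(\lambda)]=\dim\Hom(B,Z),
\end{equation*}
and the result follows from faithfulness.
\end{proof}

\section{On admissible representations: Theorems \ref{theorem:tensor} and \ref{theorem:subalgebra}}\label{section:admissible}

It remains to show that the relevant currents satisfy no relations.

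\begin{proposition}\label{proposition:diagonal}
Let $k_1,k_2$ be as in Theorem \ref{theorem:tensor}, and let $n$ be a positive integer. Then the diagonal map $V^{k_1+k_2+n}(\g)\to L_{k_1}(\g)\otimes L_{k_2}(\g)\otimes L_n(\g)$ is injective.
\end{proposition}

\begin{proposition}\label{proposition:subalgebra}
In Theorem \ref{theorem:subalgebra}, the universal affine vertex algebra of $\fa$ embeds in $L_k(\g)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{theorem:tensor} and \ref{theorem:subalgebra}]
Theorem \ref{theorem:subalgebra} follows from Theorem \ref{theorem:main} and Proposition \ref{proposition:subalgebra}. For Theorem \ref{theorem:tensor}, put $M:=M_1\otimes M_2$, and form $\mathbb L$ and $F$ for the level $k_1+k_2$. By Proposition \ref{proposition:diagonal} and Theorem \ref{theorem:main}, the module $M\otimes\mathbb L$ is tilting. Hence each $F(M^c)$ is tilting, and so is $M^c$ by Proposition \ref{proposition:homology}.
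\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:diagonal}]
The source has a basis of vectors $u_0u_+u_-\vac$, where $u_0$ and $u_\pm$ are ordered monomials in the negative modes of $\mathfrak h$ and $\mathfrak n_\pm$. Define the height of such a vector to be the sum of the absolute heights of the roots in $u_+$ and $u_-$. Grade the target by $\rho^\vee\otimes1\otimes1-1\otimes\rho^\vee\otimes1$. The image of a basis vector has no component above its height, and its component at that height is $u_0(u_+\vac\otimes u_-\vac\otimes\vac)$.

Given a nonzero linear combination of basis vectors, first take the component of its image at the greatest height which occurs. Then take the component whose degree in the third factor is the greatest degree of the remaining monomials $u_0$. We obtain a nontrivial linear combination of the vectors
\begin{equation*}
u_+\vac\otimes u_-\vac\otimes u_0\vac.
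\end{equation*}
These are linearly independent. For the first two factors this follows from Theorem \ref{theorem:LM} and the Chevalley involution. For the third it holds because Fock modules of nonzero level are irreducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:subalgebra}]
Let $G$ be the adjoint group, and let $e_i,f_i$ be Chevalley generators. We first find a nilpotent element $x$ whose centralizer $\g^x$ meets $\fa$ trivially. By Borel's fixed point theorem, the closure of $G\cdot\fa$ in the Grassmannian contains a subalgebra $\fa_0$ normalized by the standard Borel subalgebra $\mathfrak b$. The parabolic subalgebra $\mathfrak p:=\fa_0+\mathfrak b$ is proper, since otherwise $\fa_0$ would be an ideal.

Let $f:=\sum f_i$, so that $\g^f\subset\mathfrak n_-$. Let $v\in\g^f\cap\mathfrak p$, and let $S$ be the set of simple roots which occur in the weights of $v$. It is a proper subset of the simple roots. Let $\alpha_i\notin S$. Then $[e_i,v]=0$. We also have $[f_i,v]=0$, since this is the part of $[f,v]$ whose weights involve $\alpha_i$. Hence all weights of $v$ are orthogonal to $\alpha_i$, and no neighbour of $\alpha_i$ lies in $S$. The Dynkin diagram is connected, so $S$ is empty and $v=0$. Thus $\g^f\cap\fa_0=0$. This condition is open, so it holds for some conjugate of $\fa$. Hence a conjugate $x$ of $f$ has $\g^x\cap\fa=0$.

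We finish with an arc space argument like the one in \cite{LM}. Let $I$ be the maximal ideal of $V^k(\g)$. Its symbols for the Poincar\'e--Birkhoff--Witt filtration form a $\g[t]$-stable ideal of $S(\gh_-)$, which is the ring of polynomial functions on $\g[[t]]$. The level is nondegenerate, so the symbols vanish at the constant arc $x$, and hence on its orbit under $G[[t]]$. The map $G\to\fa^*$, $g\mapsto(gx)|_\fa$, is a submersion at the identity because $\g^x\cap\fa=0$. It is therefore dominant on jets of every order. So no nonzero element of $S(t^{-1}\fa[t^{-1}])$ is the symbol of an element of $I$, and the result follows.
\end{proof}

\section{Mock modularity of the branching functions for $A_1^{(1)}$}\label{section:proofsA1}

We return to the notation of Section \ref{section:resultsA1}.

\begin{proof}[Proof of Theorem \ref{theorem:A1}]
The module is tilting by Theorem \ref{theorem:tensor}. By Corollary \ref{corollary:triangular} and \eqref{equation:tiltingA1}, we have $b_n=B_n$ if $p'\mid n$ or $n<p'$, and $b_{n^+}=B_{n^+}+B_n$ if $p'\nmid n$. This gives the formula for $B_n$. The normalized character of $\Delta_n$ is $q^{n^2/4\kappa}(\zeta^n-\zeta^{-n})/R$. With $b_{-n}:=-b_n$, we therefore have
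\begin{equation}\label{equation:phiExpansion}
\varphi=\sum_{n}b_n\,q^{n^2/4\kappa}\zeta^n,\qquad|q|<|z|<|q|^{-1}.
\end{equation}
Multiplying the first form in \eqref{equation:character} for $R\chi^{N_1}_{\ell_1}$ by the second form for $\chi^{N_2}_{\ell_2}$ gives \eqref{equation:bString}.
\end{proof}

For real $s\notin\Z$, let $b_n(s)$ be the coefficient defined as in \eqref{equation:phiExpansion}, but on the circle $|z|=|q|^s$. The next proposition is the analogue of the quasi-periodicity of string functions in \cite{BM2,KM1}. Our use of it follows the polar-finite method of \cite{Zw,DMZ}.

\begin{proposition}\label{proposition:quasi}
The function $b_n(s)$ is locally constant, and it increases by $G_jq^{-(n-\kappa j)^2/4\kappa}$ as $s$ passes upward through the integer $j$. Moreover $b_{n+K}(s+2P)=b_n(s)$, and
\begin{equation}\label{equation:quasi}
b_{n+K}=b_n-\sum_{j=1}^{2P-1}G_j\,q^{-(n+\kappa j)^2/4\kappa}.
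\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:Appell}]
Averaging \eqref{equation:phiExpansion} over roots of unity and iterating \eqref{equation:quasi} gives
\begin{equation*}
\frac1K\sum_{\xi^K=1}\xi^{-n}\varphi(\xi)=\sum_{t\in\Z}b_{n+Kt}\,q^{\frac{(n+Kt)^2}{4\kappa}}
=b_n\theta-\sum_{j=1}^{2P-1}G_jS_j.
\end{equation*}
Here $\theta:=\sum_tq^{(n+Kt)^2/4\kappa}=q^{n^2/4\kappa}j(-q^{P(n+\kappa P)};q^{KP})$, and on writing $t=r+u$ we have
\begin{equation*}
S_j:=\Big(\sum_{r\ge1,\,u\ge0}-\sum_{r\le0,\,u<0}\Big)q^{\frac{(n+Kr+Ku)^2-(n+\kappa j+Ku)^2}{4\kappa}}.
\end{equation*}
Since $0<j<2P$, this double-sum converges absolutely. Summing the geometric series in $u$ yields
\begin{align*}
S_j&=q^{-\frac{(n+\kappa j)^2}{4\kappa}}\sum_{r\in\Z}\frac{q^{(n+Kr)^2/4\kappa}}{1-q^{K(Pr-j/2)}}\\
&=q^{-\frac{(n+\kappa j)^2}{4\kappa}}\,\theta\,m\big({-}q^{P(\kappa P-n-\kappa j)},-q^{P(n+\kappa P)};q^{KP}\big).
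\end{align*}
Solving for $b_n$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:mock}]
Write $\zeta=e^{-\pi iw}$ with $w=s\tau+u$ and $s,u$ real. Put $\vartheta_n:=\sum_{a\equiv n\ (K)}q^{a^2/4\kappa}\zeta^a$. By \eqref{equation:character}, $\varphi$ is a product of two unary theta series divided by a third. On a suitable principal congruence subgroup, $\varphi$ and $\vartheta_n$ therefore transform as Jacobi forms of weight $1/2$ and index $\kappa/4$ with the same multiplier. It follows that
\begin{equation*}
\sqrt{\kappa y}\;\varphi\,\overline{\vartheta_n}\,e^{-\pi\kappa ys^2}
\end{equation*}
is invariant under this subgroup and under translation of $w$ by $2P(\Z\tau+\Z)$. It is integrable over the quotient torus, because the poles of $\varphi$ are simple. Its average over the torus is then an invariant function of $\tau$. Integrating over $u$ and unfolding with Proposition \ref{proposition:quasi}, we find that the average is
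\begin{equation*}
\sqrt{\kappa y}\sum_{a\equiv n\ (K)}\int_0^{2P}b_a(s)\,e^{-\pi\kappa y(s-a/\kappa)^2}ds
=\sqrt{\kappa y}\int_{-\infty}^\infty b_n(s)\,e^{-\pi\kappa y(s-n/\kappa)^2}ds.
\end{equation*}
We have $b_n(s)=b_n$ for $|s|<1$. Inserting the jumps from Proposition \ref{proposition:quasi} and integrating term by term gives the absolutely convergent series for $\widehat b_n$.

Differentiation gives \eqref{equation:shadow}. If $2n/\kappa\notin\Z$, then the exponents $(\kappa j-n)^2$ are distinct, so the sum vanishes only if every $G_j$ does. However, for $p_i\ge2$ the quotient $\Phi_1^{(i)}/\eta$ is a character of a Virasoro minimal model, so $G_1\ne0$. Finally, grouping the terms of \eqref{equation:shadow} by $j$ modulo $2P$ writes the sum as a finite combination of the $G_j$ with conjugates of unary theta series of weight $3/2$. Hence $b_n$ is mixed mock modular in the sense of \cite{DMZ}, and so is $B_n$ by Theorem \ref{theorem:A1}.
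\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:omega}]
Here $\kappa=3$, $P=2$, $B_1=b_1$, $G_2=0$, and
\begin{equation*}
G_1=G_3=-q^{13/40}j(q;q^5)^2/(q;q)_\infty^3.
\end{equation*}
We write $\sim$ for equality up to quotients of theta functions. We may then omit the middle argument of $m$, by \cite[Theorem 3.3]{HM}. From \cite[Proposition 3.1, Theorem 3.5, Section 5]{HM} we have
\begin{equation*}
q^{-4/3}m(-q^4;q^{24})+q^{-25/3}m(-q^{-8};q^{24})\sim-q^{-1/3}m(-q;q^6)\sim-\tfrac12q^{2/3}\omega_3(-q).
\end{equation*}
The result now follows from Theorem \ref{theorem:Appell}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:quasi}]
The function $\varphi\zeta^{-n}$ is meromorphic in $z$, with at most simple poles at the points $z=q^j$. At $\zeta=q^{-j/2}$, the numerator of $\chi^{N_i}_{\ell_i}$ in \eqref{equation:character} equals $q^{-\kappa_ij^2/4}\Phi_j^{(i)}$. Near this point $R$ is asymptotic to $(-1)^jq^{-j^2/2}\eta^3(1-zq^{-j})$. Hence
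\begin{equation*}
q^{-n^2/4\kappa}\varphi\,\zeta^{-n}=\frac{G_j\,q^{-(n-\kappa j)^2/4\kappa}}{1-zq^{-j}}+O(1),
\end{equation*}
and the residue theorem gives the jumps. Shifting the summation indices in \eqref{equation:character} and in $R$ shows that $\varphi(q^{-P}\zeta)=q^{-\kappa P^2}\zeta^K\varphi(\zeta)$. Comparing coefficients gives $b_{n+K}(s+2P)=b_n(s)$. For $0<s<1$ this reads
\begin{equation*}
b_{n+K}+\sum_{j=1}^{2P-1}G_j\,q^{-(n+K-\kappa j)^2/4\kappa}=b_n.
\end{equation*}
Replacing $j$ with $2P-j$ gives \eqref{equation:quasi}.
\end{proof}

\end{document}
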